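# Model-free selective inference for subgroup treatment effects in pruned interaction trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing selective inference for a deterministic interaction tree assumes Gaussian outcomes with known variances. Its target is a projection coefficient whose causal meaning depends on a correct prognostic model. We remove these requirements asymptotically and obtain intervals for population subgroup average treatment effects. The tree is grown on the whole trial by an all-midpoint search and then pruned, with no holdout and no added randomness. For inference, we tilt the participants' weights along an influence function, keep the weights near the selected thresholds fixed, and record which tilts reproduce the output. The resulting truncated-Gaussian pivot is asymptotically uniform conditional on the exact tree. The error decreases polynomially and uniformly over a nonparametric family that includes binary, count and continuous outcomes, unknown covariate-dependent variances, and effect modification of any strength. Depth and dimension are fixed, and each cell contains a fixed minimum fraction of the sample. For continuous outcomes and a sharply identified tree, the interval is asymptotically the ordinary full-sample Wald interval.

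## 1 Introduction

Randomized controlled trials (RCTs) are often searched for groups of patients whose treatment effects differ. Interaction trees carry out this search by splitting recursively on baseline covariates (Su et al., 2009). The investigator then wants an interval for the average effect in a reported subgroup, or for the difference across a split. Ordinary intervals ignore the fact that the same outcomes chose the subgroup.

Conditional selective inference accounts for this choice (Lee et al., 2016). Neufeld et al. (2022) developed it for CART with Gaussian outcomes, and left validity under other distributions as an open question. Nakamura (2026a) treated pruned generalized least-squares (GLS) interaction trees. That result is exact in finite samples, but requires Gaussian outcomes and known variances. Even with a correct prognosis, its target is a signed combination of conditional effects, which can have the opposite sign to the difference of subgroup averages. Nakamura identifies unknown variances, prognostic misspecification and non-Gaussian outcomes as the central remaining problems. Exact tests for binary CART exist under homogeneity of the parent node, but do not cover heterogeneous regional averages (Nakamura, 2026b).

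Other methods change how the tree is selected. Honest trees reserve part of the sample for inference (Athey and Imbens, 2016), and randomized trees perturb the splitting decisions (Bakshi et al., 2024; Bakshi and Panigrahi, 2025). León and Anderson (2026) correct subgroup estimates with the candidate family held fixed. Without randomization, asymptotic conditional inference has been established for affine selection events (Tian and Taylor, 2017; Tibshirani et al., 2018), an estimated break (Andrews et al., 2021), and the best of finitely many candidates (Andrews et al., 2024).

An all-midpoint tree presents a further difficulty. Each node has of order $n$ candidates, and any particular tree typically has vanishing probability. The choice between neighboring thresholds is decided by a few outcomes, to which no central limit theorem applies. That choice then determines the regions searched at later nodes.

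We construct a pivot that is asymptotically uniform conditional on this exact sequence of choices (Theorem 1). The construction combines Gaussian truncation with the nonparametric tilting of Efron (1981). Rerunning a selection rule on perturbed data also appears in Liu et al. (2022). Our additional step is to hold fixed the participants near each selected threshold. We prove that their data determine a short list of possible trees. The list is short enough for a Gaussian approximation to the remaining data to be applied to each member separately. No population split is assumed to be unique, and neither the covariates nor the outcomes need a density.

Section 2 specifies the trial and the tree. Section 3 gives the procedure, Section 4 its guarantees, and Section 5 its limitations. Appendix A contains the proofs.

## 2 Problem setup and interaction trees

### 2.1 RCT setting and the subgroup question

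Let $O_i=(X_i,A_i,Y_i)$, $i=1,\dots,n$, be independent with law $P$, where $X_i\in\mathbb R^p$. Write $Qg=\int g\,dQ$, let $P_n$ be the empirical law, and put $\mathbb G_n=\sqrt n(P_n-P)$. A box is a product of intervals. Subsets of $\mathbb R^p$ are identified with events concerning $X$. The average treatment effect in a box $R$ is

$$\tau(R)=\mathbb E\{Y(1)-Y(0)\mid X\in R\}.$$

Fix a bounded working basis $b(x)$, possibly empty. The tree uses averages of a fixed vector $f(O)$. Each entry of $f$ is $\mathbf 1\{A=a\}$ times a product of two entries of $(1,b(X),Y)$. The four entries $\mathbf 1\{A=a\}$ and $\mathbf 1\{A=a\}Y$, $a=0,1$, are always included. Fix also $\pi\in(0,1)$ and a minimum cell fraction $\kappa\in(0,1/4)$.

**Assumption 1 (Sampling model).** There are constants $c_0>0$ and $C_k<\infty$ such that every $P$ in the family $\mathcal P$ satisfies:

1. $A\sim\operatorname{Bernoulli}(\pi)$ is independent of $(X,Y(0),Y(1))$, and $Y=Y(A)$.
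2. Almost surely, $\operatorname{Var}(Y\mid X,A)\ge c_0$ and $\mathbb E(|Y|^k\mid X,A)\le C_k$ for every $k$.
3. If $R$ is a box with $P(R)\ge\kappa$, then $P(ff^{\mathsf T}\mathbf 1_R)$ has no eigenvalue in $(0,c_0)$.

The third condition allows exact collinearity and excludes near-collinearity. When $f$ has only its four compulsory entries, it follows from the first two after decreasing $c_0$. The covariate distribution is then arbitrary.

For an example with adjustment, let $b$ consist of coordinates of $x$. Take a fixed product law for $(X_1,\dots,X_p,A,Y)$ in which each $X_j$ is uniform on an interval or a finite set. Suppose that, relative to this law, $P$ has a density bounded below and $X$ has a density bounded above. The matrices in condition 3 then have the same kernels as under the product law. There are finitely many such kernels, and compactness gives the gap.

### 2.2 Interaction trees

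A split $s$ divides a box $R$ by a half-space $L_s=\{x:x_j\le z\}$ into $R_1=R\cap L_s$ and $R_2=R\setminus L_s$. It is *regular* if $P(R_1),P(R_2)\ge\kappa$. For a law $Q$, its moment vector and signed score are

$$M_s(Q)=\big(Qf,\ Q(f\mathbf 1_{R_1}),\ Q(f\mathbf 1_{R_2})\big),\qquad S_s(Q)=\Phi\{M_s(Q)\}.$$

A set is semialgebraic if it is a Boolean combination of polynomial inequalities, and a function is semialgebraic if its graph is. Bounded complexity means that the dimension, the number of inequalities and their degrees are bounded. Put $\Gamma(a)=a/\pi-(1-a)/(1-\pi)$.

**Assumption 2 (Interaction score).** The fixed function $\Phi$ is semialgebraic. For every $P\in\mathcal P$ and regular $s$, it has uniformly bounded continuous first and second derivatives in a ball of fixed radius about $M_s(P)$.

Within this ball it satisfies the following identity. Let $Q$ be any law for $O$ and a group label in $\{0,1,2\}$, with $A\sim\operatorname{Bernoulli}(\pi)$ independent of $X$ and the label. Let $\mathbf 1_k$ indicate label $k$, $p_k=Q\mathbf 1_k$, and $\tau_k=Q\{\Gamma(A)Y\mathbf 1_k\}/p_k$. Then

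$$\Phi\big(Qf,Q(f\mathbf 1_1),Q(f\mathbf 1_2)\big)=\sqrt{\frac{p_1p_2}{p_1+p_2}}\,(\tau_1-\tau_2).\tag{1}$$

The main example is GLS with estimated arm variances, for which $f$ contains all the products described above. Allow a fixed ridge penalty $\lambda_0|\beta|^2$, $\lambda_0\ge0$, on the slopes of $b$. Let $\sigma_a^2(Q)$ be the minimized penalized mean squared error of $Y$ on $(1,b)$ in arm $a$. With $h=\mathbf 1_{L_s}$, let $\theta_s(Q)$ be the coefficient of $Ah$ that results from minimizing

$$Q\big[\mathbf 1_R\,\sigma_A^{-2}(Y-\beta^{\mathsf T}b-\alpha_0-\alpha_1A-\alpha_2h-\theta Ah)^2\big]+\lambda_0|\beta|^2.$$

Let $d_s^2$ be the minimum of the same criterion with $Y$ replaced by $Ah$ and $\theta=0$. Set

$$S_s=\theta_sd_s/\sqrt\nu,\qquad \nu=\{\sigma_1^2/\pi+\sigma_0^2/(1-\pi)\}^{-1}.\tag{2}$$

For $\lambda_0=0$, the gain $n\nu S_s^2$ is the score of Nakamura (2026a), with the variances estimated from the same data.

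**Definition 1 (Deterministic growth).** Fix a depth $D$, a set of addresses of depth less than $D$ that may be split, and a finite grid for each covariate. For a law $Q$ giving positive weights to the observations, proceed as follows at each such address.

1. Call a grid point *feasible* if its four treatment-by-child cells each have $Q$-mass at least $\kappa$.
2. For variable $j$, permit every threshold in $[l_j,u_j]$, the range between its smallest and largest feasible grid points. Stop if no threshold is permitted.
3. Maximize $|S_s(Q)|$ over the permitted thresholds. Resolve ties by the smallest $j$, and then by the smallest left child.
4. Record the midpoint between the two adjacent observed values in the node, moved to the nearest point of $[l_j,u_j]$ if necessary.

The observed tree uses $Q=P_n$. The grid rounds only the two ends of each search range, and every partition inside the range is examined.

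### 2.3 Outcome reuse and the inferential problem

For a grown tree $H$, let $F_H$ stack the vectors $f\mathbf 1_R$ over its leaves $R$. All decisions made after growth are collected in a *report* $\rho$.

**Assumption 3 (Pruning, reporting and target).** The report is a function of $QF_H$ with boundedly many values. Its level sets are semialgebraic of bounded complexity, and may depend on $n$ and $H$. Write $\Xi(Q)=(H,\rho)$ for the output.

An output either has no target or specifies a function $\Theta$, with

$$\theta=\Theta(PF_H),\qquad T=\Theta(P_nF_H),\qquad \psi=\nabla\Theta(PF_H)^{\mathsf T}F_H.$$

Whenever all leaves have probability at least $\kappa$, the function $\Theta$ has uniformly bounded continuous first and second derivatives in a ball of fixed radius about $PF_H$. The variance $\sigma^2=\operatorname{Var}\psi$ is then bounded away from zero.

This covers additive pruning with a fixed penalty or a penalty proportional to an estimated variance. It also covers choosing the leaf with the largest estimated effect. The estimator may be a difference in arm means in a node or the GLS coefficient at a split. We seek inference for $\theta$ conditional on $\widehat\Xi=\Xi(P_n)$, which includes the numerical value of every threshold.

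## 3 Proposed selective inference procedure

For an internal node $w$ of $H$, write $R_w$ for its region and $L_w$ for its half-space. Let $\mathcal H$ consist of the sets $\{x_j\le z\}$ and their complements. Define the *margin*

$$m_H(x)=\min_{w:\,x\in R_w}\ \inf\big\{P\big(R_w\cap(L\triangle L_w)\big):L\in\mathcal H,\ x\in L\triangle L_w\big\},\tag{3}$$

with $m_H=1$ if $H$ has no split. Define $\widehat m_H$ by replacing $P$ with $P_n$. Thus $n\widehat m_H(X_i)$ is the smallest number of participants who change sides when one rule is altered so as to reroute participant $i$.

Choose a buffer size $\delta>0$ and put $\chi(r)=\min\{1,(r-1)_+\}$.

**Algorithm 1 (Selective inference for one reported effect).**

1. Compute $\widehat\Xi=(H,\rho)$, the estimate $T$, and $\widehat\psi_i=\nabla\Theta(P_nF_H)^{\mathsf T}F_H(O_i)$. Let $\widehat\sigma^2$ be the empirical variance of the $\widehat\psi_i$.
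2. Put $\widehat\chi_i=\chi\{\widehat m_H(X_i)/\delta\}$. Let $\widehat\varphi_i$ be
$$\widehat\chi_i\Big(\widehat\psi_i-\sum_k\widehat\chi_k\widehat\psi_k\Big/\sum_k\widehat\chi_k\Big),$$
rescaled by a positive factor so that $n^{-1}\sum_i\widehat\varphi_i^2=1$.
3. Let $Q_t$ give participant $i$ mass $n^{-1}(1+t\widehat\varphi_i/\sqrt n)$, and find
$$J=\{t:|t|\le\log n,\ \Xi(Q_t)=(H,\rho)\}.$$
4. For a candidate value $\theta_0$, put $x=x(\theta_0)=\sqrt n(T-\theta_0)/\widehat\sigma$ and
$$U(\theta_0)=\frac{\int_{J\cap(-\infty,0]}e^{-xt-t^2/2}\,dt}{\int_Je^{-xt-t^2/2}\,dt}.\tag{4}$$
5. Return the $p$-value $2\min\{U(\theta_0),1-U(\theta_0)\}$ and $\mathrm{CI}=\{\theta_0:\alpha/2\le U(\theta_0)\le1-\alpha/2\}$.

Values of $t$ producing a nonpositive weight are excluded, and $U=1/2$ if a denominator vanishes. All moments are affine in $t$, so $J$ is a finite union of intervals determined by polynomial inequalities. The derivative of (4) in $x$ is minus the covariance of $t$ and $\mathbf 1\{t\le0\}$ under a law on $J$. Hence

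$$0\le\partial U/\partial x\le\log n,\tag{5}$$

and $\mathrm{CI}$ is an interval.

The motivation for the buffer is as follows. A comparison of neighboring thresholds involves both a few individual outcomes and averages over the node. Tilting changes the individual weights and the averages by the same order, $n^{-1/2}$. With discrete outcomes either change can break a near-tie, but only the change in the averages imitates sampling variation. Step 2 leaves the relevant individual weights unchanged.

## 4 Theoretical analysis

Assumptions 1–3 are in force, except where they are being verified. Put $K=2^D-1$ and take

$$\delta=c_\delta n^{-\gamma},\qquad 0<\gamma\le 2^{-D}/60,\qquad c_\delta>0.$$

Constants $c,C$ may depend on the fixed specifications, but not on $n$ or $P\in\mathcal P$. An event has *overwhelming probability* if its complement has probability $O(n^{-k})$ for every $k$, uniformly in $P$. We write $\xi\prec a$, or $\xi=O_\prec(a)$, if for every $\varepsilon>0$ we have $|\xi|\le n^\varepsilon a$ with overwhelming probability, simultaneously over all indices under consideration.

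### 4.1 Causal interpretation and score derivatives

The identity in the first result is a form of the familiar robustness of covariate adjustment in RCTs (Yang and Tsiatis, 2001).

**Proposition 1 (GLS score and causal targets).** Suppose that $\lambda_0>0$, or that $\operatorname{Cov}\{b(X)\mid X\in R\}\succeq c_0I$ for every box with $P(R)\ge\kappa$. Then (2) satisfies Assumption 2, and every regular split has

$$\theta_s(P)=\tau(R_1)-\tau(R_2),$$

whatever the true prognosis. The GLS coefficient at a split and the difference in arm means in a node both satisfy the conditions on $\Theta$. The latter has target $\tau(R)$.

For a regular split, write $\nabla\Phi\{M_s(P)\}=(g_0,g_1,g_2)$ and $\psi_s=(g_0+g_1\mathbf 1_{R_1}+g_2\mathbf 1_{R_2})^{\mathsf T}f$.

**Lemma 1 (Outcome loadings).** There are numbers $q_1\ge\sqrt\kappa$ and $q_2\le-\sqrt\kappa$, with $q_1-q_2\ge2$, such that

$$g_0^{\mathsf T}f(x,a,y)\quad\text{and}\quad g_k^{\mathsf T}f(x,a,y)-q_k\Gamma(a)y\quad(k=1,2)$$

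do not depend on $y$, for any $x$ and $a$.

### 4.2 Few local thresholds can win

The next lemma counts the contacts between a random walk and its least Lipschitz majorant. Abramson and Evans (2014) study the analogous set for Lévy processes. Here the drift is arbitrary, and the increments may be discrete.

**Lemma 2 (Near-maxima).** Let $\xi_1,\dots,\xi_\ell$, $\ell\le n$, be independent, with variances at least $c$ and third absolute central moments at most $C$. Let $V_k$ be their partial sums and fix $\mathcal K\subset\{0,\dots,\ell\}$. Call $k\in\mathcal K$ a near-maximum if

$$V_j\le V_k+\zeta|j-k|\quad\text{for all }j\in\mathcal K.$$

If $\zeta\sqrt\ell\le n^{-a}$ for a fixed $a>0$, the number of near-maxima is $O_\prec(1)$, uniformly over such walks.

A *sweep* consists of a box $R$, a variable $j$, and an interval $I$ of thresholds giving regular splits. We require that its *slab*,

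$$R\cap\{x:z<x_j\le z'\text{ for some }z,z'\in I\},$$

have probability at most $2pK\delta$. Two thresholds are equivalent if they divide the observations in $R$ identically.

Put $r_n=n^{-1/2+\gamma/8}$. An equivalence class is a *contender* if it maximizes $|\Phi(\widetilde M_z)|$ over $I$ for some family of vectors with

$$|\widetilde M_z-M_z(P)|\le r_n,\qquad \widetilde M_{z'}-\widetilde M_z=M_{z'}(P_n)-M_z(P_n)\qquad(z,z'\in I).\tag{6}$$

The contenders depend on the data only through the observations in the slab.

**Lemma 3 (Contenders).** With overwhelming probability, every sweep has at most $n^\gamma$ contenders.

### 4.3 Selective tests and confidence intervals

**Theorem 1 (Model-free conditional inference).** For every $P\in\mathcal P$, every measurable set $\mathcal E$ of outputs having a target, and every $u\in[0,1]$,

$$\Big|\mathbb P\{U(\theta)\le u,\ \widehat\Xi\in\mathcal E\}-u\,\mathbb P(\widehat\Xi\in\mathcal E)\Big|\le Cn^{-\gamma/5}.\tag{7}$$

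The set $\mathcal E$ may depend on $n$ and $P$ and may distinguish thresholds to any precision. As in Andrews et al. (2024), conditional error is weighted by selection probability. Taking the supremum over $\mathcal E$ gives a statement conditional on the exact tree, even when each tree has probability zero.

**Corollary 1 (Coverage and size).** Let $\mathcal V$ be the event that a target is reported. Then

$$\sup_{P\in\mathcal P}\mathbb E\Big[\mathbf 1_{\mathcal V}\,\big|\mathbb P(\theta\in\mathrm{CI}\mid\widehat\Xi)-(1-\alpha)\big|\Big]\le Cn^{-\gamma/5}.$$

Conditional on $\widehat\Xi\in\mathcal E$, the coverage error is at most $Cn^{-\gamma/5}/\mathbb P(\widehat\Xi\in\mathcal E)$. The same bound holds for the size error of the test if $\theta=\theta_0$ throughout $\mathcal E$. For $k\ge1$, intersecting $\mathrm{CI}$ with $T\pm k\widehat\sigma/\sqrt n$ adds at most $C/k$ to the displayed bound.

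**Remark 1 (Ordinary CART).** Delete $A$, take $f=(1,Y)$ and $\Gamma\equiv1$, and let the two children be the cells. Then (1) is the signed CART score, whose square is proportional within a node to the Gini gain for binary outcomes. The proofs apply unchanged. They give conditional inference for population means in selected regions and for their differences, without homogeneity within a region.

### 4.4 Precision under sharp identification

**Theorem 2 (No first-order loss).** Fix $P\in\mathcal P$ under which $Y$ has a bounded conditional density given $(X,A)$. Suppose that steps 1–3 of Definition 1, applied to $P$, give a tree $H^*$ with these properties:

1. In its nodes, no treatment-by-child cell at a grid point has probability exactly $\kappa$.
2. At each internal node $R$, the chosen split $s^*$ has $S_{s^*}(P)\ne0$, and every permitted $s$ satisfies
$$|S_{s^*}(P)|-|S_s(P)|\ge c\,P\{R\cap(L_s\triangle L_{s^*})\}.$$

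Suppose that the report is additive pruning of the gains $nS_s^2$, or of the GLS gains, with penalty $o(n)$. Let the target be at a prespecified address of $H^*$. Then $J=[-\log n,\log n]$ with probability tending to one, and the endpoints of $\mathrm{CI}$ are

$$T\pm z_{1-\alpha/2}\,\widehat\sigma/\sqrt n+o_{\mathbb P}(n^{-1/2}).$$

The second property holds, for example, for a stump with independent uniform covariates whose treatment effect is a step function of one covariate, with a single jump inside the search range. An honest interval using the same estimator and limiting subgroup on half the sample is asymptotically $\sqrt2$ times as wide.

## 5 Discussion

A deterministic full-data tree supports asymptotically exact conditional inference for population subgroup effects. The outcome distribution, variance function and prognosis need not be modeled. One procedure covers constant effects, local alternatives, strong effects and exact ties between population splits.

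The guarantee is asymptotic and averages over selected trees, so it says nothing about extremely rare selections. The exponent in (7) is too small to certify accuracy at a given trial size. We have not studied finite-sample performance or the choice of $\delta$ numerically. Outside the setting of Theorem 2, the intervals can be wide unless they are shortened as in Corollary 1. We make no claim about the original Gaussian pivots under non-Gaussian sampling.

Growing depth or dimension, small cells, removal of the grid from the minimum-cell rule, and cross-validated pruning require further arguments.

## Appendix A Proofs of the main results

We take $n$ large, since the bounds for the remaining $n$ follow by increasing $C$. Reports and targets are assumed Borel in the thresholds, and probability measures are completed.

### A.1 Standard tools

**Relative deviations.** Over a Vapnik–Chervonenkis (VC) class of sets, $|P_n(E)-P(E)|\prec\sqrt{P(E)/n}+1/n$ (Boucheron et al., 2005, Theorem 5.1). Our moment assumption gives $\max_i|f(O_i)|\prec1$. Let $g$ be an entry of $f$ or $ff^{\mathsf T}$. Apply the inequality to $E\cap\{\pm g>y\}$ and integrate over $0\le y\le n^\varepsilon$. The remaining tail expectation is smaller than every power of $n$. Thus

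$$|(P_n-P)(g\mathbf 1_E)|\prec\sqrt{P(E)/n}+1/n\tag{A.1}$$

simultaneously over Boolean combinations $E$ of boundedly many boxes.

**Yurinskii's coupling** (Pollard, 2002, Chapter 10, Theorem 10). Let $\xi_i$ be independent centered vectors in $\mathbb R^N$, and put $b_\zeta=N\zeta^{-3}\sum_i\mathbb E|\xi_i|^3$. There is a centered Gaussian $Z$ with the covariance of $\sum_i\xi_i$ such that

$$\mathbb P\Big(\Big|\sum_i\xi_i-Z\Big|>3\zeta\Big)\le Cb_\zeta(1+|\log b_\zeta|/N).$$

**Nazarov's inequality** (Chernozhukov et al., 2017). If $Z_1,\dots,Z_N$ are jointly Gaussian with arbitrary means and variances at least $v>0$, then

$$\mathbb P(|\max_iZ_i|\le\zeta)\le2\zeta(\sqrt{2\log N}+2)/\sqrt v.$$

**Quantifier elimination** (Bochnak et al., 1998). Projections of semialgebraic sets of bounded complexity again have bounded complexity. In particular, such a set meets any line in boundedly many intervals.

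### A.2 Proof of Lemma 1

Label an observation by its child, with label 0 outside $R$. Fix $x$, a label $k$, and numbers $y_0,y_1$. Let $N$ be the law with this covariate and label, $A\sim\operatorname{Bernoulli}(\pi)$, and $Y=y_A$. Identity (1) applies to $(1-\varepsilon)P+\varepsilon N$ for small $\varepsilon\ge0$. Its right side is $Q\{(q_1\mathbf 1_1+q_2\mathbf 1_2)\Gamma(A)Y\}$, where

$$q_1=\sqrt{\frac{p_2}{p_1(p_1+p_2)}},\qquad q_2=-\sqrt{\frac{p_1}{p_2(p_1+p_2)}}.$$

At $P$ these numbers satisfy the stated bounds. Put $q_0=0$, $G_0=g_0$ and $G_k=g_0+g_k$ for $k=1,2$. Differentiation at $\varepsilon=0$ gives

$$\pi G_k^{\mathsf T}f(x,1,y_1)+(1-\pi)G_k^{\mathsf T}f(x,0,y_0)=q_k(y_1-y_0)+\text{terms free of }y_0,y_1.$$

Varying $y_0$ and $y_1$ separately proves the lemma. ∎

### A.3 Proof of Proposition 1

*Step 1: smoothness.* At the population moments, the variances $\sigma_a^2$ lie in $[c_0,C]$. Reparametrize $(1,A,h,Ah)$ by four cell intercepts. Each cell has probability bounded below. The within-cell covariance or the ridge penalty controls the slopes. The normal-equation matrices are therefore uniformly positive definite, and $d_s$ is bounded below. The score is built from rational operations and square roots that are nonsingular in a fixed neighborhood. Defining it as zero where these operations fail gives the required semialgebraic function.

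*Step 2: the identity.* Take a law as in Assumption 2 and use the inner product weighted by $\sigma_A^{-2}$. Let $\widetilde A$ be $A$ minus its weighted mean. Direct calculation gives

$$\sigma_A^{-2}\widetilde A=\nu\Gamma(A),\qquad \mathbb E(\sigma_A^{-2}\widetilde A^2)=\nu.$$

The columns $\widetilde A\mathbf 1_1$ and $\widetilde A\mathbf 1_2$ are orthogonal to each other and to every function of $X$ and the label. Their fitted coefficients are thus $\tau_1$ and $\tau_2$, so $\theta_s=\tau_1-\tau_2$. The residual of $Ah$ is $\widetilde A\{h-p_1/(p_1+p_2)\}$, giving $d_s^2=\nu p_1p_2/(p_1+p_2)$. This proves (1).

*Step 3: the estimators.* Both are smooth functions of the leaf moments, and randomization identifies their targets. The argument of Section A.2 shows that the coefficient of $Y$ in $\psi$ is $\Gamma(A)(\mathbf 1_{R_1}/p_1-\mathbf 1_{R_2}/p_2)$ for GLS. For a difference in means it is $\Gamma(A)\mathbf 1_R/P(R)$. In both cases $\operatorname{Var}\psi\ge c_0$. ∎

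### A.4 Proof of Lemma 2

*Step 1: one scale.* Fix $0<\varepsilon\le a/3$ and put $L=\lceil n^\varepsilon\rceil$. Let $r\in\{L^4,L^5,\dots\}$ with $r\le\ell$. For a starting index $k$, define the blocks $I_i=(k+(i-1)r,k+ir]$, $1\le i\le L$. Say that $I_i$ is *hit* if it meets $\mathcal K$ and

$$\Big|\max_{j\in I_i\cap\mathcal K}V_j-V_k\Big|\le\zeta Lr.$$

For $i\ge2$, condition on all increments outside $I_{i-1}$. A hit confines the sum over $I_{i-1}$ to an interval of length $2\zeta Lr$. By the Berry–Esseen theorem, its conditional probability is at most

$$C(\zeta L\sqrt r+r^{-1/2})\le CL^{-2}.$$

Hits of blocks numbered at most $i-2$ do not involve $I_{i-1}$. Hence $m$ specified, pairwise nonadjacent blocks after the first are all hit with probability at most $(CL^{-2})^m$.

If more than $2m$ blocks are hit, then $m$ hit blocks after the first have the same parity. A union bound shows that, outside an event of probability $Cn(C/L)^m$, at most $2m$ blocks are hit for every $k$ and $r$.

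*Step 2: iteration.* Consider the near-maxima among $Lr$ consecutive integers, and let $k$ be the first. If $I_i$ contains another near-maximum $k'$, then

$$V_k-\zeta Lr\le V_{k'}\le\max_{j\in I_i\cap\mathcal K}V_j\le V_k+\zeta Lr,$$

so $I_i$ is hit. These near-maxima are therefore covered by $2m+1$ runs of $r$ consecutive integers. Iterating from the largest scale down to $L^4$ bounds their total number by $(2m+1)^{1/\varepsilon}L^4$. We may take $\varepsilon$ arbitrarily small and then $m$ arbitrarily large. ∎

### A.5 Proof of Lemma 3

*Step 1: finitely many walks.* Condition on all $(X_i,A_i)$. Sweeps induce only polynomially many combinations of a parent index set and a sequence of left-child index sets. Choose one representative sweep for each combination, and one threshold in each of its equivalence classes. Let $\mu_0,\mu_1,\dots$ be the population moment vectors at these thresholds.

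By (A.1), with overwhelming probability every $M_s(P_n)$ is within $r_n$ of $M_s(P)$, and every slab contains $\ell\le C\delta n$ observations. Sweeps with the same index sets have the same empirical moments. Any family satisfying (6) is constant on equivalence classes, and therefore has $|\widetilde M_k-\mu_k|\le3r_n$.

*Step 2: linearization.* Let $\nabla_1,\nabla_2$ denote gradients in the two child blocks. For an observation that moves left between classes $k-1$ and $k$, set

$$\xi_i=f(O_i)^{\mathsf T}\int_0^1(\nabla_1-\nabla_2)\Phi\{\mu_{k-1}+v(\mu_k-\mu_{k-1})\}\,dv.$$

These variables are conditionally independent with bounded third moments. Since $|\mu_k-\mu_{k-1}|\le C\delta$ and $|\Gamma|\ge1$, Lemma 1 bounds their conditional standard deviations below by $2\sqrt{c_0}-C\delta$.

Integrate the gradient along each segment from $\widetilde M_{k-1}$ to $\widetilde M_k$. By (6), the difference in $n\Phi(\widetilde M)$ between two classes is the sum of the intervening $\xi_i$, with error at most $Cr_n\max_i|f(O_i)|$ per observation. With overwhelming probability this error is at most $\zeta=n^{-1/2+\gamma/4}$.

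Every contender is consequently a near-maximum of the walk or its negative, with $\mathcal K$ marking the equivalence classes. We have $\zeta\sqrt\ell\le Cn^{-\gamma/4}$. Lemma 2 and a union bound over the representatives finish the proof. ∎

### A.6 Auxiliary lemmas

Call a tree *admissible* if all its leaves have probability at least $3\kappa/2$. Put $\delta_0=\delta/(32pK)$. Place two admissible trees in the same *class* if they have the same shape, the same split variables, and the same value of $\lfloor DP(L_w)/\delta_0\rfloor$ at each internal node. There are at most $Cn^{K\gamma}$ classes.

**Lemma A.1 (Margins).**

1. $P(m_H\le r)\le4pKr$.
2. The set $\{m_H>r\}$ meets each leaf in a box.
3. $\sup_{H,x}|\widehat m_H(x)-m_H(x)|\prec n^{-1/2}$.
4. If $H,H'$ belong to the same class, then $|m_H-m_{H'}|\le\delta_0$ everywhere.

*Proof.* The collection $\mathcal H$ is a union of $2p$ nested families. Fix a node, a family and $r'>r$. Among its members with $P\{R_w\cap(L\triangle L_w)\}\le r'$, the sets $R_w\cap(L\setminus L_w)$ are nested, so their union has mass at most $r'$. The same holds for $R_w\cap(L_w\setminus L)$. Summing and letting $r'\downarrow r$ proves part 1.

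On a leaf, the infimum in (3) over one family is a monotone function of one coordinate. This proves part 2. Part 3 follows from (A.1).

Within a class, corresponding half-spaces differ by mass at most $\delta_0/D$, and corresponding internal regions by at most $(D-1)\delta_0/D$. If $x$ follows the same route in both trees, corresponding terms in (3) differ by at most $\delta_0$. Otherwise, at the first disagreement, use the other tree's half-space in (3). Both margins are then at most $\delta_0$. ∎

Steps 1–4 of Algorithm 1 can be carried out for any specified pair $(H,\rho)$, whether or not it is selected. For such a pair, put $\chi_H=\chi(m_H/\delta)$. Let $\varphi$ be $\chi_H\{\psi-P(\chi_H\psi)/P\chi_H\}$, normalized so that $P\varphi^2=1$. Then $P\varphi=0$, and $\varphi$ vanishes on

$$B_H=\{m_H\le\delta/2\}.$$

**Lemma A.2 (Tilt expansions).** Simultaneously over admissible trees, reports with a target, boxes $E$ and $|t|\le\log n$,

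$$\sqrt n(Q_t-P)(f\mathbf 1_E)=\mathbb G_n(f\mathbf 1_E)+tP(\varphi f\mathbf 1_E)+O_\prec(n^{-1/2}/\delta),\tag{A.2}$$

$$x(\theta)=\mathbb G_n\varphi+O_\prec(\sqrt\delta).\tag{A.3}$$

Moreover, $\max_i|\widehat\varphi_i|\prec1$. With overwhelming probability, $\widehat\varphi_i=0$ whenever $X_i\in B_H$.

*Proof.* Taylor expansion and (A.1) give $\widehat\psi_i-\psi(O_i)\prec n^{-1/2}$ and $x(\theta)=\mathbb G_n\psi/\sigma+O_\prec(n^{-1/2})$. Since $\chi_H=\int_1^2\mathbf 1\{m_H>r\delta\}\,dr$, Lemma A.1 and (A.1) give

$$\mathbb G_n(\chi_H^kg\mathbf 1_E)\prec1\quad(k=1,2),\qquad \mathbb G_n\{(1-\chi_H)f\}\prec\sqrt\delta.$$

We have $\chi_H=1$ outside a set of mass $O(\delta)$. The centering and normalizing constants in $\varphi$ are therefore $P\psi+O(\delta)$ and $\sigma+O(\delta)$. This proves (A.3).

Lemma A.1 also gives $\widehat\chi_i-\chi_H(X_i)\prec n^{-1/2}/\delta$, and hence $\widehat\varphi_i-\varphi(O_i)\prec n^{-1/2}/\delta$. Substitute this into $\sqrt n(Q_t-P)g=\mathbb G_ng+tP_n(\widehat\varphi g)$ to obtain (A.2). Finally, $\widehat m_H<\delta$ on $B_H$ with overwhelming probability. ∎

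**Lemma A.3 (Semialgebraic boundaries).** Let $Z$ be Gaussian with affine support $\mathbb A$ and with all nonzero covariance eigenvalues at least $c$. If $E$ is semialgebraic of bounded complexity, then

$$\mathbb P\{\text{some }v\in\mathbb A\text{ with }|v-Z|\le\zeta\text{ has }\mathbf 1_E(v)\ne\mathbf 1_E(Z)\}\le C\zeta.$$

*Proof.* Choose coordinates on $\mathbb A$ in which $Z$ is standard Gaussian. Distances increase by at most a constant factor. Enlarge $E$ successively by a segment $[-C\zeta,C\zeta]$ in each coordinate direction. Every intermediate set has bounded complexity, so it meets each coordinate line in boundedly many intervals. By Fubini's theorem, each enlargement adds probability at most $C\zeta$. Apply the same argument to the complement of $E$. ∎

### A.7 Proof of Theorem 1

Let $\Omega$ be the event on which the conclusions of Lemma 3, (A.1), and Lemmas A.1–A.2 hold, with a sufficiently small fixed $\varepsilon$ in each $\prec$ bound. It has overwhelming probability. On $\Omega$, the observed tree is admissible, all tilted weights are positive, and $|M_s(Q_t)-M_s(P)|\le r_n$. Put $\eta=n^{-1/30}$.

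*Step 1: a short list determined by local data.* In each class $\mathcal C$, fix a reference tree $H^\circ$ and put $B_{\mathcal C}=\{m_{H^\circ}\le2\delta_0\}$. By Lemma A.1, every $H\in\mathcal C$ satisfies

$$\{m_H\le\delta_0\}\subset B_{\mathcal C}\subset B_H,\qquad P(B_{\mathcal C})\le\delta/4.\tag{A.4}$$

Let $\mathcal G_{\mathcal C}$ record the indices and values of the observations in $B_{\mathcal C}$.

These data determine the midpoints. Consider a split of $H\in\mathcal C$ on variable $j$. Call a value $z$ *heavy* if $P(R_w\cap\{x_j=z\})\ge\delta_0/2$. On $\Omega$, every box containing no observations has mass less than $\delta_0/2$. In particular, all heavy values are observed in $R_w$. An observed value adjacent to the threshold is either heavy or belongs to an observation with $m_H\le\delta_0$. The midpoint can therefore be computed on $\Omega$ from the heavy values and $\mathcal G_{\mathcal C}$.

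For grid points $l\le u$, consider

$$I=\{z\in[l,u]:R_w\cap(\{x_j\le z\}\triangle L_w^\circ)\subset B_{\mathcal C}\}.$$

By nestedness this is an interval. When nonempty, it defines a sweep whose slab lies in $B_{\mathcal C}$.

Let $\mathcal L_{\mathcal C}$ consist of the trees $H\in\mathcal C$ with the following property. At every internal node, for some $l,u$, the threshold lies in a contender of this sweep and equals $l$, $u$, or the midpoint computed above. This list is $\mathcal G_{\mathcal C}$-measurable. On $\Omega$, each node has at most $Cn^\gamma$ choices given its ancestors, so $|\mathcal L_{\mathcal C}|\le Cn^{K\gamma}$. Replace the list by the empty list whenever this bound fails.

On $\Omega$, the observed tree belongs to the list of its class. Indeed, $R_w\cap(L_w\triangle L_w^\circ)$ has mass at most $\delta_0$, so it lies in $\{m_H\le\delta_0\}$. The selected threshold thus belongs to $I$ for the observed search range. It is a contender because $M_z(P_n)$ satisfies (6).

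*Step 2: local and distant competitors.* Condition on $\mathcal G_{\mathcal C}$. Fix $H\in\mathcal L_{\mathcal C}$ and a report $\rho$ with a target, and form $Q_t$ and $J$ for this pair. Write $B=B_H$ and $F=F_H$. Let $\mathcal G\supset\mathcal G_{\mathcal C}$ record the observations in $B$ and their indices. Given $\mathcal G$, the other $n'$ observations are independent with law $P'=P(\cdot\mid X\notin B)$.

We consider only conditioning values for which $\Omega$ has positive conditional probability. Those consequences of $\Omega$ determined by the conditioning then hold. All other values are absorbed by the terms involving $\Omega^c$ below.

On $\Omega$, every search range under $Q_t$ contains only regular splits. Consider each internal node $w$, each variable, and each pair of grid points delimiting only regular splits. There are boundedly many such ranges. Call a competitor $s$ in a range *local* if

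$$R_w\cap(L_s\triangle L_w)\subset B\quad\text{or}\quad R_w\cap(L_s^c\triangle L_w)\subset B,$$

and *distant* otherwise. By (3), for a distant competitor both sets have probability greater than $\delta/2$.

The local competitors form at most two sweeps with slabs in $B$. On $\Omega$ the weights in $B$ are unchanged, so $M_z(Q_t)$ satisfies (6). Every maximizer in these sweeps is therefore a contender. The split $w$ wins against all local competitors, with the prescribed tie rule, exactly when it wins against these contenders.

For a local competitor, $M_s(Q_t)$ is an affine function of $Q_tF$ with $\mathcal G$-measurable coefficients. The local comparisons and the report thus amount to at most $Cn^\gamma$ conditions on $Q_tF$. Each is semialgebraic of bounded complexity and is fixed given $\mathcal G$.

Group the distant competitors in each range by $\lfloor n^{1/10}P(L_s)\rfloor$, and choose a representative $\bar s$ of each group. Within a group, the gradients differ by $O(n^{-1/10})$ and the children differ by mass at most $n^{-1/10}$. Taylor expansion, (A.1) and (A.2) give

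$$\sqrt nS_s(Q_t)=\sqrt nS_s(P)+\mathbb G_n\psi_{\bar s}+tP(\varphi\psi_{\bar s})+o(\eta)\tag{A.5}$$

uniformly on $\Omega$, since $n^{-1/20+\varepsilon}=o(\eta)$. The same expansion holds for $w$ with $\psi_w$. The population term is kept exactly, which allows signals of any strength.

*Step 3: Gaussian coupling.* Let $\Psi$ be the vector with first coordinate $\varphi$, followed by $F$, all $\psi_w$ and $\psi_{\bar s}$, and the indicators of the grid-point cells in the nodes of $H$. Its dimension is $N\le Cn^{1/10}$. Put $W=\mathbb G_n\Psi$ and $h=P(\varphi\Psi)$. Then

$$W=w_0+n^{-1/2}\sum_{i:X_i\notin B}\{\Psi(O_i)-P'\Psi\},$$

where $w_0$ is $\mathcal G$-measurable. Apply Yurinskii's coupling conditionally, with $\zeta=\eta/6$. Here

$$b_\zeta\le CN^{5/2}n^{-1/2}\eta^{-3}\le Cn^{-3/20}.$$

Since $n'/\{nP(B^c)\}=1+O(n^{-1/2+\varepsilon})$, we may rescale the centered Gaussian by the inverse square root of this ratio. By Markov's inequality, the rescaling moves it by more than $\eta/2$ with probability $o(\eta)$. We obtain

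$$Z\mid\mathcal G\sim\mathcal N\big(w_0,P(B^c)\operatorname{Cov}_{P'}\Psi\big),\qquad \mathbb P(|W-Z|>\eta\mid\mathcal G)\le\eta.\tag{A.6}$$

Because $\varphi$ is centered and vanishes on $B$, we have $Z_1\sim\mathcal N(0,1)$ and $\operatorname{Cov}(Z,Z_1)=h$, conditionally on $\mathcal G$. Hence $Z_\perp=Z-hZ_1$ is conditionally independent of $Z_1$.

Let $\mathbb A$ be the affine support of the $F$-block $Z_F$. It contains $Z_F+th_F$ for every $t$. On $\Omega$ it also contains, almost surely,

$$\sqrt n(Q_t-P)F=W_F+tP_n(\widehat\varphi F).$$

To see this, note that $F(O_i)-P'F$ belongs to the range of $\operatorname{Cov}_{P'}F$ for observations outside $B$. The $\widehat\varphi_i$ are supported on those observations and sum to zero.

*Step 4: a Gaussian version of the selection event.* A grid point having a cell of probability below $\kappa/2$ is infeasible on $\Omega$, and we discard it. For $v\in\mathbb R^N$ with $v_F\in\mathbb A$, make the remaining decisions as follows.

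(a) A cell is large enough if $\sqrt n\{P(\text{cell})-\kappa\}+v_{\text{cell}}\ge0$.

(b) The split $w$ wins against the distant competitors in a range if

$$\Delta(v):=\sup_{s\text{ distant}}|\sqrt nS_s(P)+v_{\bar s}|-|\sqrt nS_w(P)+v_w|<0.$$

This condition is omitted if the range has no distant competitor.

(c) The local comparisons and the report are evaluated at $PF+v_F/\sqrt n$.

Let $E$ be the set of $v$ for which these decisions produce $(H,\rho)$. Thus the ranges determined by (a) must be among those of Step 2, stop exactly at the leaves of $H$, and give its recorded thresholds from the midpoints of Step 1. Each split must win over those ranges, and the report must equal $\rho$. The set $E$ is fixed given $\mathcal G$.

Call $v$ *ambiguous* if a quantity in (a) or (b) is within $3\eta$ of zero, or if moving $v_F$ by at most $3\eta$ within $\mathbb A$ changes a condition in (c). Each $\Delta$ is 2-Lipschitz. By (A.2) and (A.5), on $\Omega\cap\{|W-Z|\le\eta\}$,

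$$t\in J\iff Z+th\in E\tag{A.7}$$

for every $|t|\le\log n$ at which $Z+th$ is not ambiguous.

*Step 5: ambiguity is unlikely.* Put $\beta=\mathbb P(Z\text{ is ambiguous}\mid\mathcal G)$. We claim that

$$\mathbb E(\beta\mid\mathcal G_{\mathcal C})\le Cn^\gamma\eta+C\,\mathbb P(\Omega^c\mid\mathcal G_{\mathcal C}).\tag{A.8}$$

In (a), all remaining cell probabilities lie in $[\kappa/2,1-\kappa/2]$. The corresponding Gaussian variances are bounded below, so these conditions contribute $O(\eta)$.

For (b), a competitor may have little variance left after conditioning on $\mathcal G$. We therefore use the smaller set $B_{\mathcal C}$. If the coupling succeeds, $|\Delta(Z)|\le3\eta$ implies $|\Delta(W)|\le5\eta$. The function $\Delta$ depends only on $H$ and $P$. Couple $W$ to another Gaussian $Z'$ as in (A.6), now conditionally on $\mathcal G_{\mathcal C}$ alone.

For signs $e,e'$, Lemma 1 shows that the coefficient of $Y$ in $e'\psi_{\bar s}-e\psi_w$ has magnitude at least $2\sqrt\kappa$ on one of the two symmetric differences in Step 2. That set has mass at least $\delta/4$ outside $B_{\mathcal C}$, by (A.4). Consequently,

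$$\operatorname{Var}(e'Z'_{\bar s}-eZ'_w\mid\mathcal G_{\mathcal C})\ge c_0\kappa\delta.$$

Now $\Delta(Z')$ is the minimum over $e$ of a maximum of at most $2N$ such variables, each shifted by a constant. Nazarov's inequality bounds the conditional probability of $|\Delta(Z')|\le7\eta$ by $C\eta\sqrt{\log n/\delta}$. The two coupling failures add $O(\eta)$.

For (c), the matrix $G=P(FF^{\mathsf T}\mathbf 1_{B^c})$ is block diagonal. Removing $B$ changes each block by $O(\delta)$ and cannot increase its rank. By Assumption 1, the nonzero eigenvalues of $G$ are at least $c_0/2$. Choose $e_0$ with $e_0^{\mathsf T}F=1$. Then

$$P(B^c)\operatorname{Var}_{P'}(v^{\mathsf T}F)=\min_y\,(v-ye_0)^{\mathsf T}G(v-ye_0)\ge\frac{c_0}2\operatorname{dist}(v,\ker G+\mathbb Re_0)^2.$$

The variance vanishes on $\ker G+\mathbb Re_0$. Thus the nonzero covariance eigenvalues of $Z_F$ are at least $c_0/2$. Lemma A.3 bounds the contribution of (c) by $Cn^\gamma\eta$, proving (A.8).

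*Step 6: the pivot for one output.* Work conditionally on $\mathcal G$, and let $\mathsf N$ be standard normal measure. Define

$$\mathcal J=\{y:Z_\perp+yh\in E\},\qquad \mathcal D=\{y:Z_\perp+yh\text{ is ambiguous}\}\cup\{|y|>\tfrac12\log n\}.$$

Given $Z_\perp$ and $Z\in E$, the variable $Z_1$ is standard normal restricted to $\mathcal J$. Therefore

$$U^*=\mathsf N\{\mathcal J\cap(-\infty,Z_1]\}/\mathsf N(\mathcal J)$$

is exactly uniform on that event.

Let $U_Z$ and $U_W$ denote (4) evaluated at $x=Z_1$ and $x=W_1$. Consider

$$\Omega'=\Omega\cap\{|W-Z|\le\eta,\ |Z_1|\le\tfrac12\log n\}.$$

On this event, (A.7) shows that $Z_1+J$ and $\mathcal J$ agree outside $\mathcal D$. Comparing the two ratios, and using (5), gives

$$|U_Z-U^*|\le2\mathsf N(\mathcal D)/\mathsf N(\mathcal J),\qquad |U_W-U_Z|\le\eta\log n.$$

The possibly small denominator cancels on integration, since $\mathbb P(Z\in E\mid Z_\perp,\mathcal G)=\mathsf N(\mathcal J)$:

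$$\mathbb E\big[\mathbf 1_{\Omega'}\mathbf 1\{Z\in E\}|U_Z-U^*|\mid\mathcal G\big]\le2\,\mathbb E\{\mathsf N(\mathcal D)\mid\mathcal G\}\le2\beta+\eta.$$

Also, on $\Omega'$, the events $\{0\in J\}$ and $\{Z\in E\}$ agree unless $Z$ is ambiguous. For every 1-Lipschitz $g$ on $[0,1]$ with $\int_0^1g=0$, it follows that

$$\big|\mathbb E[\mathbf 1\{0\in J\}g(U_W)\mid\mathcal G]\big|\le C\{\beta+\eta\log n+\mathbb P(\Omega^c\mid\mathcal G)\}.\tag{A.9}$$

Neither side depends on the choice of coupling.

*Step 7: summation.* Since $Q_0=P_n$, the event $\{0\in J\}$ is exactly $\{\widehat\Xi=(H,\rho)\}$. Average (A.9) given $\mathcal G_{\mathcal C}$ and use (A.8). Sum over the listed outputs belonging to $\mathcal E$, take expectations, and sum over classes. There are at most $Cn^{2K\gamma}$ terms. The classes are disjoint, and on $\Omega$ the observed tree is listed. Hence

$$\big|\mathbb E[\mathbf 1\{\widehat\Xi\in\mathcal E\}g(U_W)]\big|\le Cn^{(2K+1)\gamma-1/30}\le Cn^{-\gamma},$$

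because $(2K+2)\gamma\le1/30$.

By (5) and (A.3), $U(\theta)-U_W\prec\sqrt\delta$ for the selected output. This error is incurred once, after the summation. Thus

$$\big|\mathbb E[\mathbf 1\{\widehat\Xi\in\mathcal E\}g\{U(\theta)\}]\big|\le Cn^{-2\gamma/5}.$$

Bound $\mathbf 1_{[0,u]}$ above and below by functions with a linear transition of width $n^{-\gamma/5}$. Centering and rescaling them, and applying the last display, proves (7). ∎

### A.8 Proof of Corollary 1

Inequality (7) also holds with $U(\theta)<u$, by taking limits. Subtracting its versions at $1-\alpha/2$ and $\alpha/2$ gives the assertions for a set $\mathcal E$. Apply them to the outputs whose conditional coverage exceeds $1-\alpha$, and to the remaining outputs with a target. Adding the two bounds gives the bound in expectation.

Finally, $x(\theta)=\mathbb G_n\psi/\sigma+O_\prec(n^{-1/2})$ and $|\mathbb G_n\psi|\le C\sup_R|\mathbb G_n(f\mathbf 1_R)|$. The supremum over boxes has bounded expectation, by the maximal inequality for VC classes with a square-integrable envelope (van der Vaart and Wellner, 1996, Theorem 2.14.1). Markov's inequality gives $\mathbb P\{\mathcal V,\ |x(\theta)|>k\}\le C/k+C/n$. ∎

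### A.9 Proof of Theorem 2

*Step 1: localization along the whole tilt.* The relative weights are $1+O_\prec(n^{-1/2})$. Hence (A.1) holds for $f$ with $Q_t$ in place of $P_n$, uniformly in $|t|\le\log n$. If the children of two regular splits differ by total mass $d$, the derivative bounds give

$$(S_s-S_{s'})(Q_t)-(S_s-S_{s'})(P)\prec\sqrt{d/n}+1/n.\tag{A.10}$$

We show by induction that every region grown under $Q_t$ differs from its counterpart $R^*$ in $H^*$ by mass $O_\prec(1/n)$. Suppose this holds at a node. By property 1, its feasible grid points are the population ones. Replacing its region by $R^*$ changes population scores by $O_\prec(1/n)$.

Let $s$ be its winner and put $d=P\{R^*\cap(L_s\triangle L_{s^*})\}$. Property 2 first gives $d\prec n^{-1/2}$. The scores of $s$ and $s^*$ therefore have the same nonzero sign under both $P$ and $Q_t$. Property 2 and (A.10) now give $d\prec\sqrt{d/n}+1/n$, so $d\prec1/n$. This completes the induction.

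*Step 2: the exact tree is constant.* Fix a small $\varepsilon>0$ and put $I_0=\{i:m_{H^*}(X_i)\le n^{-1+\varepsilon}\}$. With overwhelming probability, $|I_0|\le n^{2\varepsilon}$. By Step 1, $I_0$ also contains every observation routed differently from $H^*$ under any $Q_t$.

At each node, take $g_1,g_2$ from the population split. Consider all nonempty sums

$$\sum_i\pm(g_1-g_2)^{\mathsf T}f(O_i)$$

whose positive and negative index sets are disjoint subsets of $I_0$ cut out by boxes. There are at most $Cn^{C\varepsilon}$ of them. Given all $(X_i,A_i)$, each has a bounded density by Lemma 1. For small $\varepsilon$, with probability tending to one they all exceed $n^{-1/4}$ in absolute value.

Suppose that the trees under $Q_0$ and $Q_t$ first differ at some node, with winners $s$ and $s'$. If these splits have the same observed children, they tie under both weightings, and the tie rule selects the same split. Otherwise, under both weightings, $n(S_s-S_{s'})$ equals one of the preceding sums plus $O(n^{-1/2+C\varepsilon})$. The same split is then strictly better under both. Either case is a contradiction.

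*Step 3: the interval.* Every gain is of order $n$, so pruning retains every split for all $|t|\le\log n$. Thus $J=[-\log n,\log n]$ with probability tending to one. For this $J$, (4) converges locally uniformly in $x$ to the standard normal distribution function. Monotone inversion gives the stated endpoints. ∎
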